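\documentclass[12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb,mathrsfs}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\sA}{{\mathscr A}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A transcendental obstruction without point counts]{A transcendental obstruction on a general K3 surface, without point counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

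\begin{abstract}
We give a short proof of the theorem of Hassett, V\'arilly-Alvarado and Varilly that a certain K3 surface over $\bQ$ has geometric Picard rank one and fails weak approximation because of a transcendental Brauer class. The Picard rank is read off from the equation modulo $9$, by linear algebra over $\bF_3$ that can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over $\bQ$. A class $\sA\in\Br(X)$ defines a locally constant function $(P_v)\mapsto\sum_v\inv_v\sA(P_v)$ on the adelic points of $X$, and this function vanishes on $X(\bQ)$ by global reciprocity. If it is not identically zero, then $X(\bQ)$ is not dense in $X(\bA_\bQ)$, and $\sA$ is said to give a \textsf{Brauer--Manin obstruction to weak approximation}. The class is \textsf{transcendental} if it stays nonzero on $\overline X=X\times_\bQ\overline\bQ$.

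The earliest transcendental obstructions on K3 surfaces, such as Wittenberg's \cite{Wit}, relied on elliptic fibrations. Hassett, V\'arilly-Alvarado and Varilly found one on a surface of geometric Picard rank one; for later examples see \cite{HV,MSTV}. Our aim is a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{HVV}}]\label{thm:main}
Put
\[
M=\begin{pmatrix}
2(2x + 3y + z) & 3x + 3y & 3x + 4y & 3y^2 + 2z^2 \\
3x + 3y & 2z & 3z & 4y^2 \\
3x + 4y & 3z & 2(x+3z) & 4x^2 + 5xy + 5y^2 \\
3y^2 + 2z^2 & 4y^2 & 4x^2 + 5xy + 5y^2 & 2(2x^3 + 3x^2z + 3xz^2 + 3z^3)
\end{pmatrix}
\]
and
\begin{align*}
\alpha &= \frac{9x^2 + 18xy - 8xz + 9y^2 - 12yz - 4z^2}{4(2x + 3y + z)^2},\\
\beta &= -\frac{9x^3 + 18x^2y + x^2z + 9xy^2 + 3xyz - 10xz^2 + 7y^2z - 9yz^2 - 3z^3}{(2x + 3y + z)(9x^2 + 18xy - 8xz + 9y^2 - 12yz - 4z^2)}.
\end{align*}
The equation $w^2=\det M$ defines a K3 surface $X\subset\bP_\bQ(1,1,1,3)$ of geometric Picard rank one. The class of the quaternion algebra $\sA=(\alpha,\beta)$ lies in $\Br(X)\subset\Br(\bQ(X))$, is transcendental, and obstructs weak approximation on $X$.
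\end{theorem}

The hard part is the Picard rank. In \cite{HVV} it is obtained by van Luijk's method \cite{vL}: one counts points over $\bF_{2^n}$ and $\bF_{3^n}$ for all $n\le12$, factors the two Weil polynomials, finds an extra curve on each reduction, and compares discriminants. The last count is about $2.8\cdot10^{11}$. Elsenhans and Jahnel \cite{EJ} showed that one prime can suffice, provided that one knows its Weil polynomial and a curve that does not lift. Weil polynomials are still the input in recent constructions \cite{AS,dV}. One can avoid counting points by approximating Frobenius on $p$-adic cohomology by machine, following Abbott, Kedlaya and Roe \cite{AKR}; Costa and Sert\"oz \cite{CS} combine this with the obstruction to lifting Tate classes.

We need no Weil polynomial, no extra curve, and no bound on the Picard rank of a reduction. To an integral sextic $F$ we attach an operator $T$ on the space of ternary sextics over $\bF_3$. Its matrix entries are coefficients of $\big(F^3-F(x^3,y^3,z^3)\big)/3$. Suppose that $w^2=F$ has good ordinary reduction at $3$. Theorem~\ref{thm:criterion} says that the geometric Picard rank is one as soon as the sextics in the ideal $(F,F_x,F_y,F_z)$ generate all sextics under $T$. Its proof is a short calculation with transition functions. For $F=\det M$, a single row reduction of size $19$ over $\bF_3$ verifies both this condition and the smoothness of the reduction. Thus a finite calculation remains, but it is small enough to print. The Brauer class is handled by diagonalizing $M$, so the cubic fourfold and the varieties of isotropic subspaces of \cite{HVV} are not needed either.

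Several of the ideas come from elsewhere. Playing Frobenius against the obstruction to lifting is the theme of \cite{EJ,CS}. The operator $T$ is a version for double planes of the one in the Fedder-type criterion of Kawakami, Takamatsu and Yoshikawa \cite{KTY}. The closest result in form is due to Takamatsu and Yoshikawa \cite{TY}, who compute Artin invariants of supersingular K3 hypersurfaces from its iterates. Extending line bundles to infinitesimal neighborhoods is Grothendieck's approach to the Lefschetz theorems \cite{SGA2}, and working with a lift of Frobenius modulo $p^2$ is familiar from \cite{DI}. Lemmas~\ref{lem:divisible} and~\ref{lem:special} and Proposition~\ref{prop:unram} are known in substance, and we include their short proofs. Our contribution is the criterion, which we have not found in the literature, and its verification for $X$.

\subsection{Outline of the paper}
In \S\ref{S:operator} we define $T$ and show how it detects smoothness. The criterion is proved in \S\ref{S:Picard}, and Theorem~\ref{thm:main} is deduced in \S\ref{S:proof}. The arithmetic over $\bF_3$ is recorded in \S\ref{S:computations}.

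\subsection{Notation}
We write $k=\overline\bF_3$, $W$ for its ring of Witt vectors, and $K=W[1/3]$. Subscripts $x,y,z,w$ denote partial derivatives. On a double plane, $H$ is the pullback of the class of a line.

\section{An operator on plane sextics}\label{S:operator}

Let $F\in\bZ[x,y,z]$ be a form of degree $6$, and put
\[
\Delta=\tfrac13\big(F(x,y,z)^3-F(x^3,y^3,z^3)\big)\in\bZ[x,y,z].
\]
We use the same letters for the reductions modulo $3$. Let $S$ be the $28$-dimensional space of sextic forms over $\bF_3$, and let $J\subset S$ be the degree $6$ part of the ideal $(F,F_x,F_y,F_z)$. Let $u$ be the linear endomorphism of $\bF_3[x,y,z]$ that sends $x^{3a+2}y^{3b+2}z^{3c+2}$ to $x^ay^bz^c$ and kills all other monomials. Since $\Delta$ has degree $18$, we may define
\[
T\colon S\to S,\qquad T(A)=u(\Delta A).
\]

\begin{lemma}\label{lem:sing}
Let $P\in\bP^2(k)$ be a common zero of $F,F_x,F_y,F_z$. If $A\in S$ has no $x^2y^2z^2$ term, then $T(A)$ vanishes at $P$.
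\end{lemma}

\begin{proof}
By symmetry we may assume $P=[1:y_0:z_0]$, and we set $x=1$. Consider the ideals $\mathfrak m=(y-y_0,z-z_0)$ and $I=(y^3-y_0^3,z^3-z_0^3)$ of $k[y,z]$. We have $F\in\mathfrak m^2$ and $\mathfrak m^5\subset I$, so
\[
\Delta_y=F^2F_y-y^2F_y^3\in I,\qquad \Delta_z=F^2F_z-z^2F_z^3\in I.
\]
Write $\Delta=\sum_{0\le i,j\le2}y^iz^jD_{ij}^3$ with $D_{ij}\in\bF_3[y,z]$. The nine monomials $y^iz^j$ are a basis of $k[y,z]/I$, and $D_{ij}^3\equiv D_{ij}(P)^3 \pmod I$. Differentiating the sum therefore shows that $D_{ij}(P)=0$ for $(i,j)\ne(0,0)$. Now $T(x^ay^bz^c)$ is a monomial times $D_{ij}$, where $(i,j)\equiv(2-b,2-c)\pmod 3$. As $b+c\le6$, the pair $(0,0)$ occurs only for $b=c=2$.
\end{proof}

\section{From the operator to the Picard group}\label{S:Picard}

\begin{theorem}\label{thm:criterion}
Let $F\in\bZ[x,y,z]$ be a sextic form. Assume that
\begin{enumerate}
\item the curve $F=0$ is smooth modulo $3$;
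\item the coefficient of $x^2y^2z^2$ in $F$ is prime to $3$;
\item no proper $T$-stable subspace of $S$ contains $J$.
\end{enumerate}
Then the K3 surface $X\colon w^2=F$ over $\bQ$ has geometric Picard rank one.
\end{theorem}

We keep these hypotheses throughout the section. Let $V$ be the complement of $\{x=y=z=0\}$ in $\bP_W(1,1,1,3)$. It is the total space of $\calO(3)$, with projection $\pi\colon V\to\bP^2_W$. Put $f=w^2-F$, and consider the subschemes
\[
\calX=\{f=0\},\qquad X_0=\{3=f=0\},\qquad Y=\{9=f^2=0\},\qquad Y_0=\{3=f^2=0\}
\]
of $V$. By (1), $\calX$ is smooth over $W$. On $\bP^2_k$ we have
\begin{equation}\label{eq:push}
\pi_*\calO_{X_0}=\calO\oplus w\,\calO(-3),\qquad
\pi_*\calO_{Y_0}=\calO\oplus w\,\calO(-3)\oplus f\,\calO(-6)\oplus wf\,\calO(-9).
\end{equation}
In particular $H^1(X_0,\calO(n))=0$ for all $n$.

\subsection{Extending line bundles}

\begin{lemma}\label{lem:extend}
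For every line bundle $L$ on $\calX$, the restriction $L|_{X_0}$ extends to $Y_0$.
\end{lemma}

\begin{proof}
Trivialize $L$ modulo $9$ on an affine open cover, and lift the transition functions to units $g_{ij}$ on $Y$. Then
\begin{equation}\label{eq:cocycle}
g_{ij}\,g_{jl}\,g_{il}^{-1}=1+fh_{ijl}
\end{equation}
for some sections $h_{ijl}$ of $\calO_Y(-6)$. Their restrictions to $X_0$ form a cocycle, whose class $[h]\in H^2(X_0,\calO(-6))$ is the obstruction to extending $L|_{X_0}$ to $Y_0$. Using \eqref{eq:push}, write
\[
[h]=\xi+w\eta,\qquad \xi\in H^2(\bP^2_k,\calO(-6)),\quad\eta\in H^2(\bP^2_k,\calO(-9)).
\]

First we differentiate \eqref{eq:cocycle}. For each variable $t\in\{x,y,z,w\}$, the operator $\partial/\partial t$ is a derivation $\calO_{Y_0}\to\calO_{X_0}(-\deg t)$, and the logarithmic derivative of \eqref{eq:cocycle} exhibits $f_th$ as a coboundary on $X_0$. For $t=w$ this says $F\eta+w\xi=0$. Together with the other three variables, it gives
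\begin{equation}\label{eq:killed}
\xi=0,\qquad F\eta=F_x\eta=F_y\eta=F_z\eta=0.
\end{equation}

Next we apply Frobenius to \eqref{eq:cocycle}. Let $\varphi$ be the endomorphism of $W[x,y,z,w]$ that is the Witt vector Frobenius on $W$ and cubes each variable. Then
\[
\varphi(f)=(f+F)^3-F^3+3\Delta\equiv3(\Delta+F^2f)\pmod{f^2}.
\]
Hence $\varphi$ preserves the ideal $(9,f^2)$ and acts on $\calO_Y$, lifting the cubing map of $\calO_{Y_0}$. Write $\varphi(g_{ij})=g_{ij}^3(1+3e_{ij})$. Comparing the image of \eqref{eq:cocycle} under $\varphi$ with its cube, we find on $Y$ that
\[
1+3(\Delta+F^2f)h_{ijl}^3=(1+3fh_{ijl})\big(1+3(e_{ij}+e_{jl}-e_{il})\big).
\]
Since $Y$ is flat over $W/9W$, it follows that
\[
(\Delta+F^2f)h_{ijl}^3-fh_{ijl}=e_{ij}+e_{jl}-e_{il}\qquad\text{on }Y_0.
\]
The rule $s\mapsto(\Delta+F^2f)s^3-fs$ is a well-defined additive map of sheaves $\calO_{X_0}(-6)\to\calO_{Y_0}$, and we have just shown that the induced map on $H^2$ kills $[h]=w\eta$. Let $\eta^3\in H^2(\bP^2_k,\calO(-27))$ be the image of $\eta$ under cubing. As $w^3=w(F+f)$, we obtain
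\[
w\cdot\Delta F\eta^3+wf\cdot\big((\Delta+F^3)\eta^3-\eta\big)=0\qquad\text{in }H^2(Y_0,\calO_{Y_0}).
\]
By \eqref{eq:push} the coefficient of $wf$ vanishes, and $F^3\eta^3=(F\eta)^3=0$ by \eqref{eq:killed}. Thus
\begin{equation}\label{eq:fixed}
\eta=\Delta\,\eta^3.
\end{equation}

Finally we dualize. The space $H^2(\bP^2_k,\calO(n))$ has as a basis the monomials of degree $n$ with all three exponents negative. Let $\res$ denote the coefficient of $(xyz)^{-1}$, and put $\ell(A)=\res(A\eta)$ for $A\in S$. The values of $\ell$ on monomials are the coefficients of $\eta$. By \eqref{eq:fixed} and the definition of $u$,
\[
\ell(A)=\res(\Delta A\,\eta^3)=\res\big(u(\Delta A)\,\eta\big)^3=\ell\big(T(A)\big)^3.
\]
So $\ker\ell$ is $T$-stable, and it contains $J$ by \eqref{eq:killed}. Hypothesis (3) forces $\ell=0$. Hence $\eta=0$ and $[h]=0$.
\end{proof}

\subsection{Chern classes}
The second half of the next proof is the standard argument that $\Pic/p\Pic$ injects into $H^1(\Omega^1)$ on an ordinary K3 surface; compare \cite{Ogus,GK}.

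\begin{lemma}\label{lem:divisible}
If $L_0\in\Pic(X_0)$ extends to $Y_0$ and $(L_0,H)=0$, then $L_0\in3\Pic(X_0)$.
\end{lemma}

\begin{proof}
The bundle $E=\Omega^1_{V/W}|_{X_0}=\Omega^1_{Y_0/k}|_{X_0}$ sits in exact sequences
\[
0\to\pi^*\Omega^1_{\bP^2_k}\to E\to\calO_{X_0}(-3)\to0,\qquad
0\to\calO_{X_0}(-6)\to E\to\Omega^1_{X_0}\to0.
\]
The first, with \eqref{eq:push}, shows that $H^0(E)=0$ and that $H^1(E)$ is spanned by the pullback of the class of a line. The second then gives $H^0(\Omega^1_{X_0})=0$. Since $L_0$ extends to $Y_0$, its Chern class in $H^1(\Omega^1_{X_0})$ comes from $H^1(E)$, so $c_1(L_0)=\lambda\, c_1(H)$ with $\lambda\in k$. Pairing with $c_1(H)$ gives $2\lambda=(L_0,H)=0$. The transition functions of $L_0$ therefore satisfy $\dlog g_{ij}=\omega_j-\omega_i$ for some local $1$-forms $\omega_i$.

Recall that the Cartier operator $C$ kills exact forms, and that a closed $1$-form is fixed by $C$ if and only if it is locally $\dlog$ of a unit \cite[Chapter 0, \S2]{Ill}. On the chart $x=1$, the generator of $H^0(\Omega^2_{X_0})$ is $w^{-1}dy\wedge dz=w^{-3}F\,dy\wedge dz$, and $C$ multiplies it by the constant $u(F)$, which is nonzero by (2). The $d\omega_i$ glue to a global $2$-form killed by $C$, so they vanish. The forms $C\omega_i-\omega_i$ then glue to a global $1$-form, so they vanish too. After refining the cover, $\omega_i=\dlog s_i$ for units $s_i$. The transition functions $g_{ij}s_i/s_j$ have zero differential. Hence they are cubes, and their unique cube roots form a cocycle.
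\end{proof}

\subsection{Specialization}
The last ingredient is the case we need of \cite[Theorem 1.4]{EJ}, a result that goes back to Raynaud.

\begin{lemma}\label{lem:special}
We have $\Pic(\overline X)\cong\Pic(\calX)$, and the restriction $\Pic(\calX)\to\Pic(X_0)$ is injective with torsion-free cokernel.
\end{lemma}

\begin{proof}
The group $\Pic(\overline X)=\Pic(X_{\overline K})$ embeds in $H^2(X_{\overline K},\bZ_2(1))$, on which $\Gal(\overline K/K)$ acts trivially by smooth proper base change. Since $X(K)\neq\emptyset$ by Hensel's lemma, we get $\Pic(X_{\overline K})=\Pic(X_K)$. This equals $\Pic(\calX)$, because $\calX$ is regular and $X_0$ is a principal prime divisor.

Let $\calX_n=\calX\otimes W/3^nW$. As $3$ is odd, the logarithm identifies $1+3\calO_{\calX_n}$ with $3\calO_{\calX_n}$, a sheaf with $H^1=0$ and $H^2\cong3W/3^nW$. So there are compatible exact sequences
\[
0\to\Pic(\calX_n)\to\Pic(X_0)\to3W/3^nW.
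\]
By Grothendieck's existence theorem, their inverse limit is an exact sequence $0\to\Pic(\calX)\to\Pic(X_0)\to3W$, and $3W$ is torsion-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $N$ be the orthogonal complement of $H$ in the lattice $\Pic(\calX)\cong\Pic(\overline X)$. By Lemmas~\ref{lem:extend} and~\ref{lem:divisible}, every element of $N$ becomes divisible by $3$ in $\Pic(X_0)$. By Lemma~\ref{lem:special} it is divisible by $3$ in $\Pic(\calX)$, and hence in $N$. Thus $N=3N$, so $N=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{S:proof}

From now on $F=\det M$.

\subsection{The Picard rank}
The following statement is verified in \S\ref{S:computations}.

\begin{lemma}\label{lem:table}
The coefficient of $x^2y^2z^2$ in $F$ is $1$ modulo $3$. There are $v_1,\dots,v_{19}\in S$ with no $x^2y^2z^2$ term, and constants $c_{n,m}\in\bF_3$, such that, with $v_{20}=0$,
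\begin{equation}\label{eq:chain}
T(F)\equiv v_1,\qquad T(v_n)\equiv v_{n+1}+\sum_{m\le n}c_{n,m}v_m\pmod J\qquad(1\le n\le19).
\end{equation}
Each of the families $(v_n)_{n\le 19}$ and $(T(v_n))_{n\le 19}$ is a basis of $S/J$.
\end{lemma}

\begin{proposition}\label{prop:rank}
The curve $F=0$ is smooth, and $X$ is a K3 surface of geometric Picard rank one.
\end{proposition}

\begin{proof}
At a singular point of the curve modulo $3$, all elements of $J$ would vanish, and so would all the $T(v_n)$, by Lemma~\ref{lem:sing}. This is impossible, as these forms span $S$. A $T$-stable subspace that contains $J$ contains $v_1,v_2,\dots,v_{19}$ in turn, by \eqref{eq:chain}, and so equals $S$. Thus Theorem~\ref{thm:criterion} applies.
\end{proof}

\subsection{The Brauer class}
Let $m_1,m_2,m_3$ be the first three leading principal minors of $M$:
\begin{align*}
m_1&=2(2x+3y+z),\qquad m_2=-(9x^2+18xy-8xz+9y^2-12yz-4z^2),\\
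m_3&=-2(9x^3 + 18x^2y + x^2z + 9xy^2 + 3xyz - 10xz^2 + 7y^2z - 9yz^2 - 3z^3).
\end{align*}
Then $\alpha=-m_2/m_1^2$ and $\beta=-m_3/(m_1m_2)$. So $\sA$ is the familiar even Clifford algebra of $M$; compare \cite{vG,IOOV}.

\begin{proposition}\label{prop:unram}
The class $\sA$ lies in $\Br(X)$.
\end{proposition}

\begin{proof}
By purity \cite[\S3.7]{CTS}, it suffices to show that $\sA$ comes from $\Br(R)$ for the local ring $R$ of each point of codimension one of $X$. Dehomogenize with respect to one of $x,y,z$ that is nonzero at the point, so that $M$ becomes a quadratic form $q$ over $R$. Its determinant is a nonzero square in $\bQ(X)$. Completing squares shows that, over $\bQ(X)$, the form $q$ is similar to $\langle1,-\alpha,-\beta,\alpha\beta\rangle$, the norm form of $\sA$.

The matrix $M$ has rank at least $3$ everywhere on $\bP^2_\bQ$, since $F$ and its partial derivatives vanish wherever the adjugate of $M$ does. Hence $q\cong\langle r_1,r_2,r_3,r_4\rangle$ over $R$, with $r_1,r_2,r_3\in R^\times$. So over $\bQ(X)$ it is also similar to the norm form of $(-r_1r_2,-r_1r_3)$, which is an Azumaya algebra over $R$. Similar norm forms are isometric, because they are multiplicative and represent $1$. Quaternion algebras with isometric norm forms are isomorphic \cite[Theorem III.2.5]{Lam}, and the claim follows.
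\end{proof}

\subsection{Local invariants}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After Propositions~\ref{prop:rank} and~\ref{prop:unram}, it remains to evaluate $\sA$. As in \cite{HVV}, we use the real place. By \eqref{eq:F} below, $X$ contains the points
\[
P_0=[0:1:0:1],\qquad P_1=[1:0:0:\sqrt{72}],\qquad P_2=[1:0:1:\sqrt8].
\]
The real algebras $\sA(P_1)=(\frac9{16},-\frac12)$ and $\sA(P_2)=(-\frac1{12},-\frac13)$ have invariants $0$ and $\frac12$. Consider the two adelic points equal to $P_0$ at every finite place, and to $P_1$ or $P_2$ at infinity. Their sums of invariants differ by $\frac12$, so one of the sums is nonzero. Thus $\sA$ obstructs weak approximation.

The same two values show that $\sA$ does not come from $\Br(\bQ)$. The Galois group fixes $H$, so it acts trivially on $\Pic(\overline X)\cong\bZ$, and $H^1(\bQ,\Pic(\overline X))=0$. By the Hochschild--Serre spectral sequence, every class in the kernel of $\Br(X)\to\Br(\overline X)$ comes from $\Br(\bQ)$. Therefore $\sA$ is transcendental.
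\end{proof}

\begin{remark}
The pair $(T,J)$ depends only on $F$ modulo $9$. Hence $w^2=F+9G$ has geometric Picard rank one for every sextic form $G\in\bZ[x,y,z]$.
\end{remark}

\section{Computations}\label{S:computations}

This section proves Lemma~\ref{lem:table}.

\medskip\noindent{\bf Step 1: the operator.}
Expanding the determinant gives
\begin{equation}\label{eq:F}
\begin{split}
F={}&72x^6-244x^5z-104x^4z^2-24x^3z^3+144x^2z^4+140xz^5+24z^6\\
&+y\,(504x^5-752x^4z-340x^3z^2-220x^2z^3+72xz^4+108z^5)\\
&+y^2(1089x^4-852x^3z-164x^2z^2-176xz^3-120z^4)\\
&+y^3(948x^3-238x^2z+136xz^2+76z^3)\\
&+y^4(286x^2+12xz-79z^2)-y^5(84x+42z)+y^6.
\end{split}
\end{equation}
The coefficient of $x^2y^2z^2$ is $-164\equiv1\pmod 3$. Let $\delta_{i,j}\in\bF_3$ be the coefficient of $x^{18-i-j}y^iz^j$ in $\Delta$, taken to be zero if an exponent is negative. Cubing $F$ modulo $9$ gives the following values.
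\begin{center}\small
\begin{tabular}{r|l@{\qquad\quad}r|l}
$i$&$\delta_{i,0},\dots,\delta_{i,18-i}$&$i$&$\delta_{i,0},\dots,\delta_{i,18-i}$\\\hline
0&\texttt{000 012 222 102 100 100 1}&10&\texttt{012 201 212}\\
1&\texttt{000 102 112 021 220 000}&11&\texttt{012 000 01}\\
2&\texttt{000 211 212 122 110 00}&12&\texttt{120 212 0}\\
3&\texttt{000 100 102 121 110 0}&13&\texttt{021 011}\\
4&\texttt{001 012 002 001 200}&14&\texttt{102 11}\\
5&\texttt{001 012 212 101 00}&15&\texttt{121 0}\\
6&\texttt{002 100 201 012 1}&16&\texttt{102}\\
7&\texttt{000 010 210 220}&17&\texttt{00}\\
8&\texttt{020 201 102 00}&18&\texttt{0}\\
9&\texttt{211 001 220 2}&&
\end{tabular}
\end{center}
These are the matrix entries of $T$, since
\begin{equation}\label{eq:T}
T(x^ay^bz^c)=\sum_{i+j\le6}\delta_{3i+2-b,\;3j+2-c}\;x^{6-i-j}y^iz^j.
\end{equation}

\medskip\noindent{\bf Step 2: the quotient by $J$.}
Write a sextic as seven blocks of digits, where block $i=0,\dots,6$ lists the coefficients of $x^{6-i-j}y^iz^j$ for $j=0,\dots,6-i$. By Euler's relation $xF_x+yF_y+zF_z=0$, the following nine forms span $J$.
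\begin{center}\small
\begin{tabular}{c|l|c}
form&coefficients&pivot\\\hline
$xF_z$&\texttt{2200100 110000 02000 2200 010 00 0}&$x^6$\\
$yF_z$&\texttt{0000000 220010 11000 0200 220 01 0}&$x^5y$\\
$zF_x$&\texttt{0011002 001010 00021 0011 020 00 0}&$z^6$\\
$yF_x$&\texttt{0000000 011002 01010 0021 011 20 0}&$yz^5$\\
$zF_y$&\texttt{0012200 000220 00000 0102 000 00 0}&$x^2z^4$\\
$xF_y$&\texttt{0122000 002200 00000 1020 000 00 0}&$x^3y^3$\\
$F$   &\texttt{0210020 012200 00110 0211 102 00 1}&$y^6$\\
$xF_x$&\texttt{0110020 010100 00210 0110 200 00 0}&$xz^5$\\
$yF_y$&\texttt{0000000 012200 00220 0000 102 00 0}&$x^2y^2z^2$
\end{tabular}
\end{center}
Each pivot occurs in its own row and in no later row. So one reduces a sextic modulo $J$ by clearing the pivots from top to bottom, and the remaining monomials form a basis $\mu_1,\dots,\mu_{19}$ of $S/J$. In order, they are
\begin{gather*}
x^5z,\ x^4z^2,\ x^3z^3;\quad x^4yz,\ x^3yz^2,\ x^2yz^3,\ xyz^4;\quad x^4y^2,\ x^3y^2z,\ xy^2z^3,\ y^2z^4;\\
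x^2y^3z,\ xy^3z^2,\ y^3z^3;\quad x^2y^4,\ xy^4z,\ y^4z^2;\quad xy^5,\ y^5z.
\end{gather*}
A string of $19$ digits will denote a linear combination of these. For example, \eqref{eq:T} gives
\begin{align*}
T(\mu_1)&=\texttt{0112100 011000 20000 1010 010 00 0},\\
T(F)&=\texttt{0010101 020210 20102 1121 201 12 0},
\end{align*}
and clearing pivots gives
\begin{align*}
T(\mu_1)+zF_y-xF_y&=\texttt{002 1202 2000 122 010 00},\\
v_1:=T(F)+zF_x+zF_y-xF_y+yF_y&=\texttt{211 0111 2010 211 020 12}.
\end{align*}
The reductions of all the $T(\mu_n)$, found in the same way, are listed in the next table.

\medskip\noindent{\bf Step 3: iteration.}
Given $v_1,\dots,v_n$, we compute $T(v_n)$ modulo $J$ from the $T(\mu_m)$. We then subtract $c_{n,m}v_m$ for $m=1,\dots,n$ in turn, so as to clear the position of the first nonzero digit of $v_m$. What remains is $v_{n+1}$. For $n=19$ the remainder is zero, so \eqref{eq:chain} holds.
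\begin{center}\footnotesize
\begin{tabular}{r|l|l|l}
$n$&$T(\mu_n)$ modulo $J$&$v_n$&$c_{n,1},\dots,c_{n,n}$\\\hline
1&\texttt{002 1202 2000 122 010 00}&\texttt{211 0111 2010 211 020 12}&\texttt{1}\\
2&\texttt{200 1122 0220 102 212 00}&\texttt{011 2111 0011 011 212 20}&\texttt{00}\\
3&\texttt{000 2122 0010 101 122 00}&\texttt{000 2202 2111 212 101 20}&\texttt{111}\\
4&\texttt{211 2011 0110 221 012 00}&\texttt{002 0002 1110 021 221 21}&\texttt{2221}\\
5&\texttt{101 2120 0000 121 201 10}&\texttt{000 0010 1020 222 221 10}&\texttt{20212}\\
6&\texttt{001 1210 0000 011 011 02}&\texttt{000 0201 2220 101 022 21}&\texttt{00200 1}\\
7&\texttt{212 1211 0012 222 022 00}&\texttt{000 0001 1121 021 021 22}&\texttt{20221 20}\\
8&\texttt{100 1210 2010 110 122 10}&\texttt{000 0000 2021 012 102 02}&\texttt{00012 012}\\
9&\texttt{001 0101 0010 000 210 20}&\texttt{000 0000 0101 200 121 12}&\texttt{22110 0002}\\
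10&\texttt{010 0002 0212 011 002 01}&\texttt{000 0000 0000 001 020 12}&\texttt{11100 02002}\\
11&\texttt{012 1102 0111 120 002 22}&\texttt{000 0000 0002 220 110 01}&\texttt{21010 02012 1}\\
12&\texttt{122 2201 0120 020 200 01}&\texttt{000 0000 0020 100 110 11}&\texttt{00222 02022 11}\\
13&\texttt{000 1021 0020 210 201 11}&\texttt{000 0000 0000 210 111 11}&\texttt{00002 22120 221}\\
14&\texttt{000 2202 0101 012 221 02}&\texttt{000 0000 0000 000 010 00}&\texttt{00002 20002 0210}\\
15&\texttt{100 0010 1200 101 210 11}&\texttt{000 0000 0000 020 000 01}&\texttt{21000 11101 22002}\\
16&\texttt{000 0122 0100 112 101 21}&\texttt{000 0000 0000 000 200 21}&\texttt{01100 00000 10021 0}\\
17&\texttt{200 2112 0022 221 222 00}&\texttt{000 0000 0000 000 001 02}&\texttt{21002 11002 10111 21}\\
18&\texttt{022 2200 0010 201 211 02}&\texttt{000 0000 0000 000 000 22}&\texttt{10200 01101 22011 211}\\
19&\texttt{100 0220 0001 102 202 21}&\texttt{000 0000 0000 000 000 02}&\texttt{12101 10100 21100 2201}
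\end{tabular}
\end{center}

\medskip\noindent{\bf Step 4: the two bases.}
The first nonzero digits of $v_1,\dots,v_{19}$ lie in distinct positions, so these forms are a basis of $S/J$. None has an $x^2y^2z^2$ term, since that monomial is a pivot. Suppose that a linear form $\varepsilon$ on $S/J$ kills every $T(v_n)$. The relations \eqref{eq:chain} for $n\le18$ give, successively,
\[
\big(\varepsilon(v_1),\dots,\varepsilon(v_{19})\big)=\varepsilon(v_1)\cdot(1,2,0,0,0,1,2,2,0,0,2,2,1,1,2,0,1,1,0).
\]
The relation for $n=19$ then reads $2\varepsilon(v_1)=0$. Hence $\varepsilon=0$, and the $T(v_n)$ are a basis as well. This proves Lemma~\ref{lem:table}.\qed

\begin{remark}
The tables were obtained without computer algebra. There is an independent check on the $T(\mu_n)$ and the $c_{n,m}$, which plays no role in the proof. By \eqref{eq:chain}, the endomorphism $v_n\mapsto T(v_n)$ of $S/J$ has characteristic polynomial $(t+1)g(t)$, where
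\[
g(t)=t^{18}+t^{15}+t^{14}-t^{13}-t^{11}-t^{10}-t^9-t^8-t^7-t^5+t^4+t^3+1.
\]
The factor of degree $20$ of the normalized Weil polynomial at $3$, found by counting points in \cite[\S6]{HVV}, is congruent to $-t\,g(t)$ modulo $3$.
\end{remark}

\end{document}
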